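\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short construction of a foliation on $T^2$\\ with leaves dense in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives an elementary proof of a theorem of Panov \cite{Pa}.

\begin{theorem}\label{main}
The two-dimensional torus carries a $C^\infty$ foliation with exactly three
singular points which has a leaf all of whose lifts to the universal
covering are dense.
\end{theorem}

Like Panov's foliation, the one constructed here has two one-pronged
singular points and one four-pronged singular point. It is nonorientable,
and it has a transverse measure given locally by a closed 1-form.

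In \cite{Pa} density is proved for a leaf issuing from a one-pronged point.
We prove it for all leaves issuing from singular points and for a Baire
generic leaf. The statement in \cite{Pa} should not be read as saying that
\emph{every} leaf lifts densely: Lemma~\ref{half}, at the end of the note,
shows that no foliation with finitely many singular points does this.

The idea is to choose a flat torus with cone points whose horizontal and
vertical trajectories close up already in the universal covering. The
covering is then tiled by squares, arranged in closed rows and closed
columns. Twisting the rows and the columns carries two particular rays into
one another. It follows that once these rays reach a square, they reach its
whole row and its whole column, and hence every square. One rescaling then
gives density.

{\bf Remarks.} For the earlier work of Weil and Anosov on the deviation of
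leaves, see \cite{Pa}. The folding operation, and the use of a ray invariant
under a product of affine twists, are taken from that paper. Panov's proof
goes on to compute the action of the twists on homology, to produce
heteroclinic intersections between lifted fixed points, and to apply the
minimality theorem for foliations without saddle connections. We fold a
different torus, on which none of these three steps is needed. No result
from dynamics is quoted in the proof.

Pairs of affine twists go back to Thurston \cite{Th} and Veech \cite{Ve}.
Hooper \cite{Ho} used them on infinite surfaces to study invariant measures,
and our plane is a surface of this kind. The closest results on such
surfaces are those of Morales and Valdez \cite{MV}, who obtain density of
unions of separatrices from Hooper's conservativity theorem, and of
Oliveira, Ram\'{\i}rez, Sadanand and Shrestha \cite{ORSS}, who find
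recurrent rays on the Mucube by twisting and deduce the existence of dense
trajectories from \cite{Ho}. Panov's example was generalized by Johnson and
Schmoll \cite{JS}. For the stronger property of ergodicity, see \cite{Ar},
\cite{FS} and \cite[Theorem 1.2.20]{DHV}.

\section{Construction of the foliation}

{\bf The folded plane.} Consider the lattice
$$\Lambda=\{(2m,2n):\ m,n\in\Z,\ \ m+n\equiv 0 \bmod 3\}.$$
The segments $[\,p-(1,1),\,p+(1,1)\,]$, $p\in\Lambda$, are pairwise disjoint.
Slit $\R^2$ along all of them. Glue each of the two banks of the slit with
center $p$ to itself by the half turn $z\mapsto 2p-z$. Call the resulting
surface $P$, and put $T=P/\Lambda$.

Each slit opens a hole in a disc and the gluing zips the hole up again, so
the disc remains a disc. Thus $T$ is a torus and $P$ is its universal
covering. The torus is flat except at three cone points. The midpoints of
the two banks have angle $\pi$, and the two ends of the slit merge into one
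point of angle $4\pi$.

Half turns preserve slopes, so the slope of a straight segment in $P$ is
well defined. The gluings also preserve the integer grid, so $P$ is tiled by
unit squares (the four half squares along a slit reassemble into two
squares). The corners of the squares will be called \emph{vertices}. All
cone points are vertices.

\begin{center}
\begin{tikzpicture}[scale=0.62]
\fill[gray!20] (0,0)--(6,0)--(7,1)--(1,1)--cycle;
\fill[gray!50] (0,0)--(6,0)--(5,-1)--(-1,-1)--cycle;
\draw[gray,very thin] (-3,-3) grid (11,3);
\foreach \px/\py in {0/0,6/0,-2/2,4/2,10/2,2/-2,8/-2}{
  \draw[very thick] (\px-1,\py-1)--(\px+1,\py+1);
  \fill (\px,\py) circle (0.12);}
\node at (3.5,0.5) {$A$};
\node at (2.5,-0.5) {$B$};
\node[above left] at (0,0) {\scriptsize $(0,0)$};
\node[below right] at (6,0) {\scriptsize $(6,0)$};
\begin{scope}[shift={(-2.5,-5)}]
\fill[gray!20] (0,0)--(6,0)--(7,1)--(1,1)--cycle;
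\fill[gray!50] (6,0)--(12,0)--(13,1)--(7,1)--cycle;
\foreach \px in {1,...,12}{\draw[gray,very thin] (\px,0)--(\px,1);}
\draw (0,0)--(12,0) (1,1)--(13,1);
\draw[very thick] (0,0)--(1,1) (6,0)--(7,1) (12,0)--(13,1);
\node at (3.5,0.5) {$A$};
\node[rotate=180] at (9.5,0.5) {$B$};
\end{scope}
\end{tikzpicture}

{\small The slits, and the row formed by the pieces $A$ and $B$.}
\end{center}

{\bf Rows and columns.} The pieces obtained by cutting $P$ along the
horizontal grid lines are called \emph{rows}. Those obtained by cutting
along the vertical grid lines are called \emph{columns}.

\begin{lemma}\label{rows}
Every row is a cylinder $(\R/12\Z)\times[0,1]$, and every column is a
cylinder $[0,1]\times(\R/12\Z)$.
\end{lemma}

Proof. The slits divide the strips $|y-2n|\le1$, $n\in\Z$, into
$\Lambda$-translates of the parallelogram $\{|y|\le 1,\ 0\le x-y\le 6\}$.
The line $y=0$ cuts this parallelogram into an upper half $A$ and a lower
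half $B$. Attaching $B$ to $A$ by the half turn about $(6,0)$ gives
$\{0\le y\le 1,\ 0\le x-y\le 12\}$. The remaining gluing
$(t,t)\sim(-t,-t)$ becomes $(t,t)\sim(t+12,t)$. This proves the claim for
rows. The claim for columns follows, since the construction is symmetric in
$x$ and $y$. \hfill$\square$

\medskip
{\bf Two twists.} In the coordinates of Lemma~\ref{rows}, put
$$h(x,y)=(x+12y,\,y)\ \text{ on each row},$$
$$v(x,y)=(x,\,y+12x)\ \text{ on each column}.$$
These maps are the identity on the boundaries of the cylinders, so they are
homeomorphisms of $P$ fixing every vertex. They are affine away from the
cone points, since the same shear acts on both sides of a boundary line.

{\bf The foliation.} Let $\lambda=6+\sqrt{37}$. This number is irrational,
and
$$\lambda=12+1/\lambda .$$
Let $\mathcal F$ be the foliation of $T$ by straight lines parallel to
$(\lambda,1)$, and let $\tilde{\mathcal F}$ be its lift to $P$.

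The flat coordinates $z$, together with $z^2$ at the points of angle $\pi$
and $\sqrt z$ at the point of angle $4\pi$, make $T$ a smooth torus. The
foliation $\mathcal F$ is $C^\infty$ away from these three points, where it
has one, one and four prongs. It is nonorientable near a one-pronged point,
and $|dx-\lambda\,dy|$ is a transverse measure.

\section{Proof of the theorem}

{\bf Two rays.} Let $\ell$ be any ray in $P$ that starts at a vertex and is
parallel to $(\lambda,1)$. After a half turn of coordinates if necessary, it
starts at the corner $(0,0)$ of a square $[0,1]^2$ and enters that square.
Let $\ell'$ be the ray that enters the same square from the same corner in
the direction $(1,\lambda)$. A segment joining two vertices has integer
components, so neither ray meets a vertex again, and both are infinite.

The linear part of $h$ sends $(1,\lambda)$ to
$(1+12\lambda,\lambda)=\lambda\cdot(\lambda,1)$. In the same way, the linear
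part of $v$ sends $(\lambda,1)$ to $\lambda\cdot(1,\lambda)$. Since $h$ fixes
the bottom side of the square and $v$ fixes its left side, we get
\begin{equation}\label{swap}
h(\ell')=\ell,\qquad v(\ell)=\ell'.
\end{equation}

\begin{lemma}\label{cross}
The ray $\ell$ crosses every row from one boundary circle to the other.
\end{lemma}

Proof. Call a square \emph{visited} if its interior meets $\ell\cup\ell'$.
Let $R$ be the row of a visited square. The twist $h$ preserves the interior
of $R$ and takes $\ell'$ to $\ell$, so in either case $\ell$ meets the
interior of $R$. Hence $\ell$ crosses $R$. While doing so it travels a
horizontal distance $\lambda>12$, so all twelve squares of $R$ are visited.
The same argument, with $v$ in place of $h$ and the rays exchanged, shows
that all squares in the column of a visited square are visited.

Two squares with a common side lie in one row or in one column. Since $P$ is
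connected and some square is visited, all squares are visited. We have just
seen that $\ell$ then crosses all their rows. \hfill$\square$

\medskip
{\bf Density.} By \eqref{swap}, the map $g=h\circ v$ satisfies
$g(\ell)=\ell$. It contracts the direction $(1,-\lambda)$, because the linear
parts act by
$$(1,-\lambda)\ \overset{v}{\longmapsto}\ (1,-1/\lambda)\
\overset{h}{\longmapsto}\ \lambda^{-2}\,(1,-\lambda).$$

Let $U\subset P$ be a nonempty open set. Choose a segment $s\subset U$ that
is parallel to $(1,-\lambda)$ and contains no vertex. Then $g^{-n}(s)$ is a
segment of the same slope, $\lambda^{2n}$ times as long, so for large $n$ it
crosses some row. By Lemma~\ref{cross}, $\ell$ crosses this row too. In the
coordinates of the row the two crossings have the form
$$x=a-y/\lambda\qquad\text{and}\qquad x=b+\lambda y,\qquad 0<y<1 .$$
The difference of the right-hand sides runs through an interval of length
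$\lambda+1/\lambda>12$, so it vanishes modulo $12$ for some $y$. Thus
$g^{-n}(s)$ meets $\ell$, and therefore $s$ meets $g^n(\ell)=\ell$.

So $\ell$ is dense in $P$, and so is the leaf of $\tilde{\mathcal F}$ along
which it runs. The other lifts of the corresponding leaf of $\mathcal F$ are
its translates by $\Lambda$, and they are dense as well.
Theorem~\ref{main} is proved. \hfill$\square$

\medskip
{\bf Final remarks.} The ray $\ell$ was arbitrary, so every leaf of
$\tilde{\mathcal F}$ issuing from a singular point is dense. So are both
halves of the nonsingular leaf through the vertex $(1,0)$. Moreover, the
union of the leaves meeting a given nonempty open set is open, and it is
dense because it contains a dense leaf. Intersecting these unions over a
countable base of open sets shows that the dense leaves fill a dense
$G_\delta$ subset of $P$.

It remains to explain why one cannot ask for all leaves to be dense. The
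argument adapts the classical proof that cylinder transformations are not
minimal (cf.\ \cite{Be}). As above, leaves are taken in the complement of
the singular points.

\begin{lemma}\label{half}
Lift to $\R^2$ a $C^\infty$ foliation of $\R^2/\Z^2$ with finitely many
singular points. If some leaf of the lift is dense, then another one lies in
a half plane.
\end{lemma}

Proof. After a translation we may assume that the lines $x\in\Z$ contain no
singular point. Compact arcs of a leaf are nowhere dense, so every point of
the plane is an accumulation point of one of the two ends of the dense leaf.
One of the ends therefore has accumulation points with arbitrarily large
$x$. This end returns to a fixed bounded set infinitely often, and it also
goes arbitrarily far to the right. Hence there are a constant $c$ and
compact arcs $\alpha_n$ of the leaf, with both endpoints in $\{x<c\}$, such
that $m_n=\lfloor\max_{\alpha_n}x\rfloor$ tends to infinity.

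For large $n$ the arc $\alpha_n$ contains a point with $x=m_n$. Translate the
arc by an integer vector so that this point becomes a point
$p_n\in\{0\}\times[0,1]$. The translated arc lies in $\{x<1\}$, and it has
length at least $m_n-c$ on each side of $p_n$. A subsequence of the $p_n$
converges to a nonsingular point $p$. By continuous dependence on the
initial point, every compact arc of the leaf through $p$ is a limit of
subarcs of the translated arcs. So this leaf lies in $\{x\le 1\}$.
\hfill$\square$

\end{document}
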